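# Model structures from one cotorsion pair: a common extension of the Beligiannis–Reiten and Hovey correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a weakly idempotent complete exact category, we classify all model structures whose cofibrations come from a complete cotorsion pair. The pair need not be hereditary, objects need not be fibrant, and fibrations need not be deflations. With one further compatibility condition, the classification holds in extriangulated categories. It contains the ω-model structures of Beligiannis–Reiten, Cui–Lu–Zhang and Hu–Zhang–Zhang–Zhou, as well as the model structures of Hovey triples. For a hereditary pair, we also determine exactly which classes occur as the class of trivial objects.

## 1. Introduction

Throughout, $\mathcal C$ is a weakly idempotent complete extriangulated category [NP], with extension bifunctor $\mathbb E$. The reader may take $\mathcal C$ to be exact. Then $\mathbb E=\operatorname{Ext}^1$, and cones and cocones are cokernels and kernels.

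Subcategories are full, additive, and closed under isomorphisms and direct summands. As in [CLZ], a model structure satisfies the two-out-of-three, retract, lifting and factorization axioms; no limits are assumed to exist. We write $\operatorname{Infl}\mathcal X$ for the inflations with cone in $\mathcal X$, and $\operatorname{Defl}\mathcal Y$ for the deflations with cocone in $\mathcal Y$.

### 1.1. Known results

Let $\mathcal X,\mathcal Y$ be subcategories and $\omega=\mathcal X\cap\mathcal Y$. Consider the following classes:

- cofibrations: $\operatorname{Infl}\mathcal X$;
- fibrations: the maps $p$ with $\operatorname{Hom}(W,p)$ surjective for all $W\in\omega$;
- weak equivalences: the composites $A\to A\oplus W\to B$ of an inclusion, where $W\in\omega$, and a map in $\operatorname{Defl}\mathcal Y$.

For exact categories, Cui, Lu and Zhang [CLZ, Theorem 1.1] proved that these form a model structure, the *$\omega$-model structure*, if and only if $(\mathcal X,\mathcal Y)$ is a hereditary complete cotorsion pair and $\omega$ is contravariantly finite. This corrects and extends a theorem of Beligiannis and Reiten [BR, VIII.4]. Hu, Zhang, Zhang and Zhou [HZZZ] extended it to extriangulated categories.

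There are two further generalizations. Lu and Zhang [LZ] describe the model structures in which every object is fibrant in terms of weak factorization systems. Ebrahimi, Hafezi and Wei [EHW] replace cotorsion pairs in abelian categories by left weak cotorsion pairs. In all these correspondences, **every object is fibrant**.

Hovey's correspondence [H], extended by Gillespie [G] and by Nakaoka and Palu [NP], allows non-fibrant objects. It classifies the *admissible* model structures, in which **the fibrations are the deflations with fibrant cocone**. Their trivial objects always form a thick subcategory.

We remove both restrictions on the fibrations.

### 1.2. New results

**Definition 1.1.** A model structure is *semi-admissible* if:

- **(S1)** the cofibrations are the inflations with cofibrant cone, and the trivial fibrations are the deflations with trivially fibrant cocone;
- **(S2)** the cone of every trivial cofibration is trivial.

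Condition (S1) appears in [CLZ, Proposition 5.2]. It says exactly that the cofibrations are $\operatorname{Infl}\mathcal X$ for some complete cotorsion pair $(\mathcal X,\mathcal Y)$; see Lemma 2.2 and Step 1 of §4.

In an exact category (S2) is automatic, because trivial cofibrations are stable under pushout. It is also automatic when all objects are fibrant, because trivial cofibrations then split. Thus $\omega$-model structures are semi-admissible. So are admissible model structures.

We use the following terminology.

- A subcategory is *coresolving* if it is closed under extensions and cones of inflations.
- A map $i$ is *$\mathcal F$-monic* if $\operatorname{Hom}(i,F)$ is surjective for all $F\in\mathcal F$.
- A map $\pi:U\to A$ with $U\in\mathcal U$ is a *special $\mathcal U$-approximation* if $\operatorname{Hom}(U',\pi)$ is surjective and $\mathbb E(U',\pi)$ is injective for all $U'\in\mathcal U$. It need not be a deflation. If it is a deflation with cocone $K$, the condition is the usual one, $\mathbb E(\mathcal U,K)=0$.
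- Once $\mathcal Y$ is fixed, $[A,B]$ denotes morphisms in the additive quotient $\mathcal C/\mathcal Y$. We write $f\equiv g$ if $f-g$ factors through an object of $\mathcal Y$.

**Definition 1.2.** Let $\mathcal X,\mathcal W,\mathcal F$ be subcategories, and put
$$\mathcal Y=\mathcal W\cap\mathcal F,\qquad \mathcal S=\mathcal X\cap\mathcal W,\qquad \omega=\mathcal X\cap\mathcal Y .$$
We call $(\mathcal X,\mathcal W,\mathcal F)$ a *model triple* if the following hold.

- **(T1)** $(\mathcal X,\mathcal Y)$ is a complete cotorsion pair.
- **(T2)** $\mathcal W$ is coresolving, and $\mathcal W=\{A:[A,\mathcal F]=0\}$.
- **(T3)** Every object $A$ has an $\mathcal F$-monic inflation $r_A:A\to RA$ with $RA\in\mathcal F$ and cone in $\mathcal S$.
- **(T4)** Every object has a special $\mathcal S$-approximation.
- **(T5)** For every conflation $Y\to F\to D$ with $Y\in\mathcal Y$ and $F\in\mathcal F$, there is a conflation $V\to D\oplus Y'\to F'$ with $V\in\mathcal W$, $Y'\in\mathcal Y$ and $F'\in\mathcal F$.

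For $S\in\mathcal S$, define a subfunctor of $\mathbb E(S,-)$ by
$$N(S,A)=\{\delta\in\mathbb E(S,A): f_*\delta=0\text{ for all }f:A\to F\text{ with }F\in\mathcal F\}.$$

**Theorem A.** *Taking cofibrant, trivial and fibrant objects gives a bijection from semi-admissible model structures on $\mathcal C$ to model triples. In the model structure corresponding to $(\mathcal X,\mathcal W,\mathcal F)$:*

1. *the cofibrations are $\operatorname{Infl}\mathcal X$ and the trivial fibrations are $\operatorname{Defl}\mathcal Y$;*
2. *the trivial cofibrations are the $\mathcal F$-monic inflations with cone in $\mathcal S$;*
3. *$p$ is a fibration if and only if $\operatorname{Hom}(S,p)$ is surjective and $N(S,p)$ is injective for all $S\in\mathcal S$;*
4. *the homotopy category is equivalent to $(\mathcal X\cap\mathcal F)/\omega$.*

The main theorems of [CLZ] and [HZZZ] are the case $\mathcal F=\mathcal C$, and Hovey triples are another special case (§5). For exact categories, Theorem A classifies *every* model structure with cofibrations $\operatorname{Infl}\mathcal X$. In particular, it classifies all left Bousfield localizations of $\omega$-model structures and of exact model structures.

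The second theorem constructs model triples from less data. Given a complete cotorsion pair $(\mathcal X,\mathcal Y)$, call a subcategory $\mathcal W$ *realizable* if it is the class of trivial objects of a semi-admissible model structure with cofibrations $\operatorname{Infl}\mathcal X$.

**Theorem B.** *Let $(\mathcal X,\mathcal Y)$ be a complete cotorsion pair.*

1. *If the pair is hereditary, then $\mathcal W$ is realizable if and only if $\mathcal W$ is coresolving, $\mathcal Y\subseteq\mathcal W$, and every object has a special $(\mathcal X\cap\mathcal W)$-approximation.*
2. *Without heredity, these conditions remain necessary. A coresolving subcategory $\mathcal W\supseteq\mathcal Y$ is realizable whenever every object has a special $\mathcal W$-approximation.*

*In both existence statements one can take $\mathcal F=\{F:[\mathcal W,F]=0\}$. This realization of $\mathcal W$ has the smallest class of weak equivalences.*

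The choice $\mathcal W=\mathcal Y$ in (1) gives the $\omega$-model structure. For other choices, $\omega$ is not assumed to be contravariantly finite, and $\mathcal W$ need not be thick.

**Corollary C.** *Let $(\mathcal X,\mathcal Y)$ be a complete cotorsion pair.*

1. *If $\mathcal C$ is Krull–Schmidt and the pair is hereditary, the realizable subcategories are exactly the coresolving $\mathcal W\supseteq\mathcal Y$ for which $\mathcal X\cap\mathcal W$ is contravariantly finite.*
2. *If $\mathcal C=\operatorname{mod}\Lambda$ for a representation-finite Artin algebra $\Lambda$, the realizable subcategories are exactly the coresolving $\mathcal W\supseteq\mathcal Y$, whether or not the pair is hereditary.*

Section 7 gives model structures outside both classical families, and shows that neither (S2) nor (T5) is redundant.

Two limits of scope should be noted. The papers [LZ] and [EHW] allow cofibrations that are not inflations, so their results neither contain ours nor are contained in them. Also, for a general non-hereditary pair we do not decide whether the three conditions of Theorem B(1) suffice, although Theorem A applies to such pairs in full.

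**Method.** Following the idea of Bousfield localization, we detect weak equivalences by mapping into fibrant objects. The two-out-of-three and retract axioms for weak equivalences, which are the hardest steps in [CLZ], then become formal. The work lies in Proposition 3.1, which factors any morphism without a transfinite construction, and in Proposition 3.3, which identifies the trivial cofibrations without heredity.

## 2. Preliminaries

Weak idempotent completeness is equivalent to the following condition [K, Proposition C].

**(WIC)** If $gf$ is an inflation, so is $f$. If $gf$ is a deflation, so is $g$.

We write $(f;g)$ for a column matrix and $(f,g)$ for a row matrix. Besides the axioms of [NP], we use these standard facts.

**(E1)** [NP, Corollary 3.12] A conflation $A\xrightarrow{x}B\xrightarrow{y}C$ with class $\delta$ gives an exact sequence
$$\operatorname{Hom}(T,A)\to\operatorname{Hom}(T,B)\to\operatorname{Hom}(T,C)\to\mathbb E(T,A)\to\mathbb E(T,B)\to\mathbb E(T,C),$$
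and dually. In particular, $g:T\to C$ lifts along $y$ if and only if $g^*\delta=0$, and $f:A\to T$ extends along $x$ if and only if $f_*\delta=0$.

**(E2)** (Axiom (ET4) and its dual.) A composite $gf$ of inflations is an inflation, and there is a conflation $\operatorname{Cone}f\to\operatorname{Cone}gf\to\operatorname{Cone}g$. The same holds for deflations and cocones.

**(E3)** [NP, Proposition 3.17] If $f$ is an inflation and $g$, $gf$ are deflations, there is a conflation $\operatorname{Cocone}gf\to\operatorname{Cocone}g\to\operatorname{Cone}f$.

**(E4)** [NP, Proposition 3.15 and its dual] Conflations $A_k\to B_k\to C$ $(k=1,2)$ give conflations $A_1\to M\to B_2$ and $A_2\to M\to B_1$. Dually, conflations $A\xrightarrow{x_k}B_k\xrightarrow{y_k}C_k$ with classes $\delta_k$ give conflations
$$B_1\xrightarrow{m_1}M\xrightarrow{e_2}C_2,\qquad B_2\xrightarrow{m_2}M\xrightarrow{e_1}C_1$$
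with classes $(x_1)_*\delta_2$ and $(x_2)_*\delta_1$, such that $m_1x_1=m_2x_2$ and $e_km_k=y_k$.

**(E5)** [LN, Proposition 1.20 and its dual] Let $A\xrightarrow{x}B\xrightarrow{y}C$ have class $\delta$.

- If $f:A\to A'$ and $A'\xrightarrow{x'}B'\to C$ has class $f_*\delta$, there is $g:B\to B'$ such that $A\xrightarrow{(f;-x)}A'\oplus B\xrightarrow{(x',g)}B'$ is a conflation.
- If $h:C'\to C$ and $A\xrightarrow{x'}B'\xrightarrow{y'}C'$ has class $h^*\delta$, there is $g:B'\to B$ with $gx'=x$ such that $B'\xrightarrow{(g;-y')}B\oplus C'\xrightarrow{(y,h)}C$ is a conflation.

**Lemma 2.1.** *Let $K\xrightarrow{i}L\xrightarrow{y}S$ be a conflation with class $\delta$. Let $p:A\to B$ be a map with $\operatorname{Hom}(S,p)$ surjective, and let $pa=bi$ be a commutative square. Then $p_*a_*\delta=0$. If $a_*\delta=0$, the square has a lifting.*

*Proof.* We have $p_*a_*\delta=b_*i_*\delta=0$. If $a_*\delta=0$, write $a=a'i$. Then $b-pa'=cy$ for some $c:S\to B$. Write $c=pc'$. The map $a'+c'y$ is a lifting. ∎

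A *complete cotorsion pair* is a pair of subcategories $(\mathcal X,\mathcal Y)$ with $\mathbb E(\mathcal X,\mathcal Y)=0$ such that every $A$ has conflations $Y\to X\to A$ and $A\to Y'\to X'$, where $X,X'\in\mathcal X$ and $Y,Y'\in\mathcal Y$. The two classes are then each other's $\mathbb E$-orthogonals, so they are closed under extensions. The pair is *hereditary* if $\mathcal Y$ is closed under cones of inflations; see [HZZZ, §2.2] for equivalent conditions.

Fix a complete cotorsion pair for the rest of this section. The next lemma is well known (compare [NP, §5]).

**Lemma 2.2.** *The pair $(\operatorname{Infl}\mathcal X,\operatorname{Defl}\mathcal Y)$ is a weak factorization system. In particular, each class determines the other by the lifting property.*

*Proof.* Let $q\in\operatorname{Defl}\mathcal Y$ and $X\in\mathcal X$. By (E1), $\operatorname{Hom}(X,q)$ is surjective and $\mathbb E(X,q)$ is injective. Lemma 2.1 therefore gives the lifting property.

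Let $i$ be a retract of an inflation $i'$. Then $i$ is an inflation by (WIC). Axiom (ET3) gives maps $\operatorname{Cone}i\to\operatorname{Cone}i'\to\operatorname{Cone}i$. Their composite completes two identities to a morphism of conflations, so it is invertible [NP, Corollary 3.6]. Hence $\operatorname{Infl}\mathcal U$ is closed under retracts for every subcategory $\mathcal U$. Dually, so is $\operatorname{Defl}\mathcal U$.

To factor $f:A\to B$, choose a deflation $q:X\to B$ with $X\in\mathcal X$. Then $(f,q)$ is a deflation, say with cocone $K$. Choose a conflation $K\to Y\to X'$ with $Y\in\mathcal Y$ and $X'\in\mathcal X$. By (E4) there are conflations
$$A\oplus X\xrightarrow{m}M\to X',\qquad Y\to M\xrightarrow{p}B$$
with $pm=(f,q)$. Thus $f=p\circ m|_A$, and $m|_A\in\operatorname{Infl}\mathcal X$ by (E2). ∎

Every map from $A$ to an object of $\mathcal Y$ extends along every map $A\to B$ in $\operatorname{Infl}\mathcal X$. Also, $f\equiv g$ implies $\mathbb E(X,f)=\mathbb E(X,g)$ for $X\in\mathcal X$. We use both facts freely.

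**Lemma 2.3.** *Let $q:A'\to A$ lie in $\operatorname{Defl}\mathcal Y$.*

1. *For $X\in\mathcal X$, the map $[X,q]$ is bijective.*
2. *If $h:A\to T$ satisfies $hq\equiv0$, then $h$ factors through the cone of an inflation between objects of $\mathcal Y$.*
3. *If $i\in\operatorname{Infl}\mathcal X$ has cone $S$ and $[S,T]=0$, then $[i,T]$ is injective.*

*Proof.* (1) Surjectivity follows from (E1). Suppose $qg\equiv0$. Then $qg=vu$, where $u:X\to Y$ lies in $\operatorname{Infl}\mathcal X$ and $Y\in\mathcal Y$. By extension closure $Y\in\mathcal X$, so $v=qv'$. Now $g-v'u$ factors through the cocone of $q$. Hence $g\equiv0$.

(2) Write $hq=vu$, where $u:A'\to Y$ lies in $\operatorname{Infl}\mathcal X$ and $Y\in\mathcal Y$. By (WIC), $(q;u):A'\to A\oplus Y$ is an inflation. Let $V$ be its cone. Applying (E3) to this inflation and the projection onto $A$ gives a conflation $\operatorname{Cocone}q\to Y\to V$. Since $(h,-v)(q;u)=0$, the map $(h,-v)$ factors through $V$, and so does $h$.

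(3) Suppose $gi=vu$, where the target of $u$ lies in $\mathcal Y$. Write $u=u'i$. Then $g-vu'$ factors through $S$, so $g\equiv0$. ∎

For each $A$, choose $q_A:QA\to A$ in $\operatorname{Defl}\mathcal Y$ with $QA\in\mathcal X$, taking $q_A=1$ if $A\in\mathcal X$. For $f:A\to B$, choose $Qf$ with $q_B\,Qf=fq_A$. By Lemma 2.3(1), this defines an additive functor $Q:\mathcal C\to\mathcal C/\mathcal Y$. By the same lemma and Yoneda's lemma, $Q$ inverts $\operatorname{Defl}\mathcal Y$.

Given a subcategory $\mathcal F$, call $f:A\to B$ an *$\mathcal F$-equivalence* if
$$[Qf,F]:[QB,F]\longrightarrow[QA,F]$$
is bijective for all $F\in\mathcal F$. The $\mathcal F$-equivalences satisfy two-out-of-three, are closed under retracts, and include $\operatorname{Defl}\mathcal Y$.

## 3. From a model triple to a model structure

Let $(\mathcal X,\mathcal W,\mathcal F)$ be a model triple. Let $\mathsf{Weq}$ be the class of $\mathcal F$-equivalences. Let $\mathsf J$ and $\mathsf P$ be the classes described in Theorem A(2) and A(3), respectively.

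By (E1), an inflation $A\to B$ with cone $S\in\mathcal S$ lies in $\mathsf J$ if and only if its class lies in $N(S,A)$. Moreover,
$$A\in\mathcal F\iff N(S,A)=0\text{ for all }S\in\mathcal S. \tag{3.1}$$
For the forward implication, take $f=1_A$ in the definition of $N$. For the converse, the vanishing makes $r_A$ split.

By (T2), the cone of an inflation between objects of $\mathcal Y$ lies in $\mathcal W$, and $[\mathcal W,\mathcal F]=0$. Lemma 2.3(2) therefore gives
$$[q,F]\text{ is injective for all }q\in\operatorname{Defl}\mathcal Y\text{ and }F\in\mathcal F. \tag{3.2}$$

**Proposition 3.1.** *The pair $(\mathsf J,\mathsf P)$ is a weak factorization system.*

*Proof.* Injectivity and surjectivity of the image of a map under a functor pass to retracts. Together with the proof of Lemma 2.2, this shows that both classes are closed under retracts.

Consider a square $pa=bi$, where $p\in\mathsf P$ and $i\in\mathsf J$ has class $\delta$. The element $a_*\delta$ lies in $N$ and is killed by $p_*$. Hence it is zero, and Lemma 2.1 gives a lifting.

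Now let $f:A\to B$ be any map. By (WIC) there is a conflation
$$A\xrightarrow{(f;r_A)}B\oplus RA\xrightarrow{(d,d')}C.$$
Its class $\theta$ satisfies $(r_A)_*\theta=0$. Choose a special $\mathcal S$-approximation $\pi:S\to C$, and realize $\pi^*\theta$ by
$$A\xrightarrow{j}M\xrightarrow{y}S.$$
Since $r_A$ is $\mathcal F$-monic and kills $\pi^*\theta$, we have $j\in\mathsf J$. By (E5) there is a conflation
$$M\xrightarrow{(p;h;-y)}B\oplus RA\oplus S\xrightarrow{(d,d',\pi)}C \tag{3.3}$$
with $pj=f$. Let $\xi$ be its class. We show that $p\in\mathsf P$. Fix $S'\in\mathcal S$.

Given $b:S'\to B$, write $db=\pi s$. Then $(b;0;-s)$ is killed by the deflation in (3.3), so it lifts to $M$. Thus $b$ factors through $p$.

Suppose $\varepsilon\in N(S',M)$ and $p_*\varepsilon=0$. Since $RA\in\mathcal F$, also $h_*\varepsilon=0$. The equation $\pi y=dp+d'h$ gives $\pi_*y_*\varepsilon=0$. As $\pi$ is special, $y_*\varepsilon=0$. By (E1) applied to (3.3), $\varepsilon=c^*\xi$ for some $c:S'\to C$. But $c$ factors through $\pi$, hence through the deflation in (3.3). Therefore $\varepsilon=0$. ∎

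The next lemma takes the place of heredity.

**Lemma 3.2.** *Let $q:A'\to A$ lie in $\operatorname{Defl}\mathcal Y$, and let $g:A'\to F$ with $F\in\mathcal F$. There are $F'\in\mathcal F$ and maps $e:F\to F'$, $g':A\to F'$ such that:*

- *$g'q\equiv eg$;*
- *for all $X\in\mathcal X$, the map $[X,e]$ is bijective and $\mathbb E(X,e)$ is injective.*

*Proof.* Let $k:Y\to A'$ be the cocone of $q$. Choose an inflation $u:A'\to Y_1$ with $Y_1\in\mathcal Y$. By (WIC) and (E2), $(g;u)k$ is an inflation. Complete it to a conflation
$$Y\longrightarrow F\oplus Y_1\xrightarrow{d}D.$$
Since $d\,(g;u)\,k=0$, there is $a:A\to D$ with $aq=d\,(g;u)$.

By (T5) there is a deflation $(c,c'):D\oplus Y_2\to F'$ with cocone in $\mathcal W$, where $Y_2\in\mathcal Y$ and $F'\in\mathcal F$. By (E2), the deflation $(cd,c')=(c,c')(d\oplus1)$ also has cocone in $\mathcal W$.

Choose an $\mathcal S$-approximation of $F'$ by (T4). By (T2) it factors through a map $t:Y_3\to F'$ with $Y_3\in\mathcal Y$. Put
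$$p=(cd,c',t):\ \widetilde F=F\oplus Y_1\oplus Y_2\oplus Y_3\longrightarrow F'.$$
By (WIC) and (E3), $p$ is a deflation whose cocone $K$ lies in $\mathcal W$.

For $S\in\mathcal S$, the map $\operatorname{Hom}(S,p)$ is surjective by the choice of $t$. So $\mathbb E(S,K)\to\mathbb E(S,\widetilde F)$ is injective. Since $\widetilde F\in\mathcal F$, this forces $N(S,K)=0$. By (3.1), $K\in\mathcal W\cap\mathcal F=\mathcal Y$. Thus $p\in\operatorname{Defl}\mathcal Y$.

Set $e=p|_F$ and $g'=ca$. Then $g'q=cd\,(g;u)\equiv eg$. The inclusion $F\to\widetilde F$ is split and becomes invertible in $\mathcal C/\mathcal Y$. The assertions about $e$ now follow from Lemma 2.3(1) and (E1), applied to $p$. ∎

**Proposition 3.3.** $\mathsf J=\operatorname{Infl}\mathcal X\cap\mathsf{Weq}$.

*Proof.* Let $i:A\to B$ lie in $\mathsf J$, and let $F\in\mathcal F$. We first show that $[Qi,F]$ is bijective.

*Surjectivity.* Given $g:QA\to F$, Lemma 3.2 provides $e:F\to F'$ and $g':A\to F'$ with $g'q_A\equiv eg$. Since $i$ is $\mathcal F$-monic, $g'=g''i$. Since $[QB,e]$ is surjective, $g''q_B\equiv eh$ for some $h:QB\to F$. Then
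$$eh\,Qi\equiv g''q_B\,Qi=g''iq_A\equiv eg.$$
Injectivity of $[QA,e]$ gives $h\,Qi\equiv g$.

*Injectivity.* Suppose $h:QB\to F$ satisfies $h\,Qi\equiv0$. Lemma 3.2 provides $e:F\to F'$ and $h':B\to F'$ with $h'q_B\equiv eh$. Then $h'iq_A\equiv0$. By (3.2), $h'i\equiv0$. By Lemma 2.3(3), $h'\equiv0$. Hence $eh\equiv0$, and so $h\equiv0$.

Conversely, let $i:A\to B$ lie in $\operatorname{Infl}\mathcal X\cap\mathsf{Weq}$, with cone $X$ and class $\delta$.

*The map $i$ is $\mathcal F$-monic.* Let $g:A\to F$ with $F\in\mathcal F$. Choose $h:QB\to F$ with $h\,Qi\equiv gq_A$. Lemma 3.2 provides $e$ and $h'$ with $h'q_B\equiv eh$. Then $h'iq_A\equiv egq_A$, so $h'i\equiv eg$ by (3.2). Consequently
$$e_*g_*\delta=h'_*i_*\delta=0.$$
Since $\mathbb E(X,e)$ is injective, $g_*\delta=0$. Thus $g$ extends along $i$.

*The cone $X$ lies in $\mathcal W$.* Let $r_A$ have cone $S$ and class $\rho\in N(S,A)$. By (E4) there are conflations
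$$B\xrightarrow{m}M\to S,\qquad RA\xrightarrow{m'}M\to X$$
with classes $i_*\rho$ and $(r_A)_*\delta$, such that $mi=m'r_A$. The maps $m$ and $r_A$ lie in $\mathsf J$, hence in $\mathsf{Weq}$ by the first half of the proof. By two-out-of-three, $m'\in\mathsf{Weq}$.

We have just shown that $(r_A)_*\delta=0$. So $m'$ is isomorphic to the inclusion $RA\to RA\oplus X$. Since $Q$ is additive, $[X,\mathcal F]=0$. By (T2), $X\in\mathcal W$. ∎

**Proposition 3.4.** *The classes $\operatorname{Infl}\mathcal X$, $\mathsf P$ and $\mathsf{Weq}$ are the cofibrations, fibrations and weak equivalences of a semi-admissible model structure. Its cofibrant, trivial and fibrant objects are $\mathcal X$, $\mathcal W$ and $\mathcal F$.*

*Proof.* By §2, $\operatorname{Defl}\mathcal Y\subseteq\mathsf P\cap\mathsf{Weq}$. Conversely, factor $p\in\mathsf P\cap\mathsf{Weq}$ as $p=qi$ by Lemma 2.2. Then $i\in\mathsf{Weq}$, so $i\in\mathsf J$ by Proposition 3.3. Lifting $i$ against $p$ exhibits $p$ as a retract of $q$. Therefore $\mathsf P\cap\mathsf{Weq}=\operatorname{Defl}\mathcal Y$.

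The model axioms now follow from Lemma 2.2, Propositions 3.1 and 3.3, and the formal properties of $\mathcal F$-equivalences.

The cofibrant objects are $\mathcal X$ by definition. The fibrant objects are $\mathcal F$ by (3.1). An object $A$ is trivial if and only if $[QA,\mathcal F]=0$, that is, $QA\in\mathcal W$. Since $\mathcal W$ is coresolving and contains $\mathcal Y$, this is equivalent to $A\in\mathcal W$. Conditions (S1) and (S2) follow. ∎

## 4. From a model structure to a model triple

Take a semi-admissible model structure with cofibrant, trivial and fibrant objects $\mathcal X,\mathcal W,\mathcal F$. Define $\mathcal Y$ and $\mathcal S$ as before. The lifting properties show that $\mathcal X$, $\mathcal Y$ and $\mathcal F$ are subcategories. For $\mathcal W$ this will follow from Step 2.

**Step 1: (T1) and (T3).** Consider a conflation $Y\to B\to X$ with $Y\in\mathcal Y$ and $X\in\mathcal X$. Its deflation is a trivial fibration onto a cofibrant object, so it splits. Thus $\mathbb E(\mathcal X,\mathcal Y)=0$. Factoring $0\to A$ and $A\to0$ as a cofibration followed by a trivial fibration gives the conflations required by (T1).

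Choose a trivial cofibration $r_A:A\to RA$ with $RA$ fibrant. It is $\mathcal F$-monic by lifting, and its cone lies in $\mathcal S$ by (S2). This is (T3).

**Step 2: $\mathcal W=\{A:[A,\mathcal F]=0\}$.** If $V$ is trivial, a cofibration $V\to Y$ with $Y\in\mathcal Y$ is a trivial cofibration. Every map from $V$ to a fibrant object extends along it. Hence $[\mathcal W,\mathcal F]=0$. Lifting, (S2) and Lemma 2.3(3) now give
$$[i,F]\text{ is bijective for every trivial cofibration }i\text{ and }F\in\mathcal F. \tag{4.1}$$
If $[A,\mathcal F]=0$, then $[RA,RA]=0$ by (4.1). Thus $RA\in\mathcal Y$, and $A$ is trivial.

**Step 3: $\mathcal W$ is coresolving.** Let $V\to B\to C$ be a conflation with $V\in\mathcal W$. Apply (E4) to it and to $q_C$. We obtain conflations
$$V\xrightarrow{i}M\to QC,\qquad Y\to M\to B$$
with $Y\in\mathcal Y$. In particular, $M$ is trivial if and only if $B$ is.

If $B$ is trivial, then $i$ is a trivial cofibration. By (S2), $QC$ is trivial, and hence so is $C$.

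If $C$ is trivial, Lemma 2.3(3) embeds $[M,F]$ in $[V,F]=0$ for every $F\in\mathcal F$. By Step 2, $M$ is trivial, and hence so is $B$. This completes (T2).

**Step 4: (T4).** Factor $0\to A$ as a trivial cofibration $0\to S$ followed by a fibration $\pi:S\to A$. Let $S'\in\mathcal S$. Then $\operatorname{Hom}(S',\pi)$ is surjective by lifting.

Suppose $\delta\in\mathbb E(S',S)$ and $\pi_*\delta=0$. Realize $\delta$ by $S\xrightarrow{i}L\to S'$. By Step 3, $L$ is trivial, so $i$ is a trivial cofibration. Since $\pi_*\delta=0$, we can write $\pi\circ1_S=bi$. A lifting in this square is a retraction of $i$. Hence $\delta=0$.

**Step 5: (T5).** Let $Y\to F\xrightarrow{d}D$ be as in (T5). Factor the weak equivalence $r_Dd$ as a trivial cofibration $j:F\to M$ followed by a trivial fibration $q:M\to RD$.

Since $F$ is fibrant, $j$ splits. Write $M=F\oplus Y'$. The object $Y'$ is trivial by (S2), and it is fibrant because $M$ is. So $Y'\in\mathcal Y$. With $t=q|_{Y'}$ we have
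$$q=(r_D,t)\circ(d\oplus1_{Y'}).$$
By (WIC), $(r_D,t):D\oplus Y'\to RD$ is a deflation. By (E2), its cocone $V$ fits into a conflation $Y\to\operatorname{Cocone}q\to V$. Step 3 gives $V\in\mathcal W$.

**Step 6: the weak equivalences are the $\mathcal F$-equivalences.** This is an instance of Joyal's observation that a model structure is determined by its cofibrations and fibrant objects. We give a proof that uses no limits.

A map $f$ is a weak equivalence if and only if $Qf$ is. So it suffices to consider $f:A\to B$ with $A,B\in\mathcal X$.

If $f$ is a weak equivalence, it is a trivial cofibration followed by a trivial fibration, with cofibrant middle object. It is an $\mathcal F$-equivalence by (4.1) and §2.

Conversely, let $f$ be an $\mathcal F$-equivalence. Choose $h:RA\to RB$ with $hr_A=r_Bf$. By (4.1), $[h,F]$ is bijective for all $F\in\mathcal F$. By Yoneda's lemma, $h$ is invertible in $\mathcal C/\mathcal Y$. Write $1=h'h+vu$, where $u:RA\to Y$ and $Y\in\mathcal Y$.

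The map $(h;u):RA\to RB\oplus Y$ is a split monomorphism that is invertible in $\mathcal C/\mathcal Y$. Its complement therefore lies in $\mathcal Y$. So $(h;u)$ is a section of a trivial fibration, and is a weak equivalence. The projection $RB\oplus Y\to RB$ is a trivial fibration. Hence $h$, and therefore $f$, is a weak equivalence.

**Proof of Theorem A.** Steps 1–5 show that the assignment takes values in model triples. By (S1) and Step 6, the triple determines the cofibrations and weak equivalences, so the assignment is injective. Section 3 gives surjectivity and statements (1)–(3).

Statement (4) follows from [LZ, Theorem 1.1]. That theorem identifies the homotopy category of any model structure on a weakly idempotent complete additive category with the additive quotient of the cofibrant-fibrant objects by the trivial ones among them. ∎

## 5. The classical cases

**The $\omega$-model structures.** Take $\mathcal F=\mathcal C$, so that $\mathcal W=\mathcal Y$ and $\mathcal S=\omega$. Conditions (T3) and (T5) hold trivially. Given (T1), condition (T2) says that the pair is hereditary. Since $\mathbb E(\omega,\omega)=0$, condition (T4) says that $\omega$ is contravariantly finite.

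Here $N=0$. So the fibrations are the maps that are surjective on $\operatorname{Hom}(\omega,-)$, and the trivial cofibrations are the split inflations with cone in $\omega$. This is the $\omega$-model structure.

Conversely, suppose the three classes of §1.1 form a model structure. All objects are fibrant, and the trivial objects are $\mathcal Y$. Lifting gives $\mathbb E(\mathcal X,\mathcal Y)=0$, and the factorizations of $0\to A$ and $A\to0$ show that $(\mathcal X,\mathcal Y)$ is a complete cotorsion pair. By Lemma 2.2 the structure is semi-admissible. Thus Theorem A recovers [CLZ, Theorems 1.1 and 1.3] and [HZZZ, Theorems 1.1 and 1.2].

**Hovey triples.** Suppose that $\mathcal W$ is thick and that $(\mathcal X,\mathcal Y)$ and $(\mathcal S,\mathcal F)$ are complete cotorsion pairs. Then (T1), (T3) and (T4) are immediate.

For $V\in\mathcal W$, a map $V\to Y$ in $\operatorname{Infl}\mathcal X$ with $Y\in\mathcal Y$ has cone in $\mathcal S$. It is therefore $\mathcal F$-monic, and $[V,\mathcal F]=0$. Conversely, if $[A,\mathcal F]=0$, Lemma 2.3(3) gives $RA\in\mathcal Y$, and thickness gives $A\in\mathcal W$. This proves (T2).

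For (T5), let $D$ be any object, and let $D\to RD\xrightarrow{y}S$ have class $\delta$. Choose a deflation $t:Y'\to RD$ with $Y'\in\mathcal S$ and cocone in $\mathcal F$. Then $Y'\in\mathcal Y$. The deflation $yt$ has cocone $V\in\mathcal W$ and some class $\varepsilon$. The dual of (ET3) gives $g:V\to D$ with $g_*\varepsilon=\delta$. Now (E5) gives a conflation $V\to D\oplus Y'\to RD$.

So a Hovey triple is a model triple. Its trivial cofibrations are $\operatorname{Infl}\mathcal S$, so its fibrations are $\operatorname{Defl}\mathcal F$ by Lemma 2.2. This is the admissible model structure of [H, G, NP].

## 6. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** In any realization, the trivially fibrant objects are $\mathcal Y$ by Lemma 2.2. Necessity therefore follows from (T2) and (T4).

For existence, put $\mathcal S=\mathcal X\cap\mathcal W$ and $\mathcal F=\{F:[\mathcal W,F]=0\}$. Then $\mathcal W\cap\mathcal F=\mathcal Y$, so (T1) holds. Let $\mathcal U=\mathcal S$ in case (1), and $\mathcal U=\mathcal W$ in case (2).

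In case (1), (T4) is assumed. In case (2), composing a special $\mathcal W$-approximation $U\to A$ with $q_U$ gives a special $\mathcal S$-approximation.

We claim that
$$[\mathcal U,F]=0\ \Longrightarrow\ F\in\mathcal F. \tag{6.1}$$
Only case (1) needs proof. Let $h:V\to F$ with $V\in\mathcal W$. Since $QV\in\mathcal S$, we have $hq_V\equiv0$. Lemma 2.3(2) and heredity give $h\equiv0$.

Now fix $A$ and a special $\mathcal U$-approximation $\pi:U\to A$. Choose a conflation $U\xrightarrow{u}Y\to S$ with $Y\in\mathcal Y$ and $S\in\mathcal X$, and let $\eta$ be its class. Since $\mathcal W$ is coresolving, $S\in\mathcal S$. Realize $\pi_*\eta$ by $A\xrightarrow{r}F\to S$. By (E5) there is a conflation
$$U\xrightarrow{(\pi;-u)}A\oplus Y\xrightarrow{(r,t)}F. \tag{6.2}$$
Its class $\theta$ satisfies $\pi_*\theta=0$.

Let $g:U'\to F$ with $U'\in\mathcal U$. Then $\pi_*g^*\theta=0$, so $g^*\theta=0$ because $\pi$ is special. Hence $g=ra+tb$ for some $a$ and $b$. Write $a=\pi a'$. Since $r\pi=tu$, we get
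$$g=t(ua'+b)\equiv0.$$
By (6.1), $F\in\mathcal F$. As $A$ was arbitrary, (6.2) proves (T5).

If $f:A\to F'$ with $F'\in\mathcal F$, then $f\pi\equiv0$, so $f_*\pi_*\eta=0$. Thus $r$ is $\mathcal F$-monic. This proves (T3).

Finally, suppose $[A,\mathcal F]=0$. Lemma 2.3(3) applied to $r$ gives $[F,F]=0$, so $F\in\mathcal Y$. By (6.2), $A\oplus Y\in\mathcal W$, and hence $A\in\mathcal W$. This proves (T2).

Theorem A now gives the model structure. By (T2), any other realization of $\mathcal W$ has fibrant objects $\mathcal F'\subseteq\mathcal F$. By Step 6 of §4, its weak equivalences contain the $\mathcal F$-equivalences. ∎

**Proof of Corollary C.** In a Krull–Schmidt category, a right approximation can be chosen right minimal. If $\mathcal U$ is closed under extensions, a right minimal $\mathcal U$-approximation $\pi:U\to A$ is special, by the argument of Wakamatsu's lemma.

Indeed, suppose $U\xrightarrow{x}L\to U'$ has class $\delta$, with $U'\in\mathcal U$ and $\pi_*\delta=0$. Then $\pi=gx$ for some $g$. Since $L\in\mathcal U$, we have $g=\pi h$. By minimality $hx$ is invertible, so $\delta=0$.

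Taking $\mathcal U=\mathcal X\cap\mathcal W$ in Theorem B(1) proves (1). Over a representation-finite algebra every subcategory is contravariantly finite, so taking $\mathcal U=\mathcal W$ in Theorem B(2) proves (2). ∎

## 7. Examples

Let $k$ be a field. For the linearly oriented quiver $A_n$, write $M_{ab}$ $(1\le a\le b\le n)$ for the indecomposable module with socle at $a$ and top at $b$. The projectives are the $M_{1b}$, and the injectives are the $M_{an}$.

### 7.1. A complete list of model structures

Let $\Lambda$ be a representation-finite hereditary Artin algebra. Let $\mathcal M$ be the category of modules without nonzero injective summands.

**Proposition 7.1.** *The model structures on $\operatorname{mod}\Lambda$ whose cofibrations are the monomorphisms correspond bijectively to the reflective subcategories $\mathcal Z$ of $\mathcal M$. The homotopy category is equivalent to $\mathcal Z$.*

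*Proof.* Here $\mathcal X=\operatorname{mod}\Lambda$, and $\mathcal Y$ consists of the injectives. Quotients of injectives are injective, so $\operatorname{Hom}(\mathcal Y,\mathcal M)=0$.

A model triple is determined by $\mathcal Z=\mathcal F\cap\mathcal M$. This subcategory is reflective by (T3) and Lemma 2.3(3).

Conversely, given a reflective $\mathcal Z$, put
$$\mathcal F=\operatorname{add}(\mathcal Z\cup\mathcal Y),\qquad \mathcal W=\{A:\operatorname{Hom}(A,\mathcal Z)=0\}.$$
Conditions (T1) and (T2) are immediate, and (T4) holds as in Corollary C. The given conflation in (T5) splits, so $D\in\mathcal F$ and (T5) holds.

For (T3) it suffices to treat $A\in\mathcal M$. Combine the reflection $A\to Z$ with an injective envelope $A\to I$. The resulting monomorphism $A\to Z\oplus I$ induces bijections on $\operatorname{Hom}(-,\mathcal Z)$. It is therefore $\mathcal F$-monic with cokernel in $\mathcal W$. Now apply Theorem A. ∎

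For $A_3$, the indecomposables of $\mathcal M$ form a chain $M_{11}\to M_{12}\to M_{22}$ with zero composite. Every subset except $\{M_{12},M_{22}\}$ spans a reflective subcategory. So there are exactly **seven** model structures whose cofibrations are the monomorphisms.

Only **two** of them belong to the classical families. The choice $\mathcal Z=\mathcal M$ is the only one in which all objects are fibrant. The choice $\mathcal Z=0$ is the only admissible one, because a thick subcategory containing the injectives is all of $\operatorname{mod}\Lambda$.

The choice $\mathcal Z=\operatorname{add}(M_{11}\oplus M_{22})$ has the same cofibrations and trivial objects as the $\omega$-model structure, but a different homotopy category. Thus, unlike a Hovey triple, a model triple is not determined by $\mathcal X$ and $\mathcal W$.

### 7.2. A non-hereditary pair

Let $\Lambda=k(4\to3\to2\to1)/\mathrm{rad}^2$. Its indecomposables are the simples $S_1,\dots,S_4$ and the projective-injectives $P_2,P_3,P_4$. The only nonzero $\operatorname{Ext}^1$ groups between indecomposables come from the sequences $0\to S_{i-1}\to P_i\to S_i\to0$. Put $P=P_2\oplus P_3\oplus P_4$ and
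$$\mathcal X=\operatorname{add}(P\oplus S_1\oplus S_2\oplus S_4),\qquad \mathcal Y=\operatorname{add}(P\oplus S_2\oplus S_4).$$
These sequences show that $(\mathcal X,\mathcal Y)$ is a complete cotorsion pair. It is not hereditary, since $P_3/S_2=S_3\notin\mathcal Y$. So it has no $\omega$-model structure. Moreover, $\Lambda$ has finite global dimension, so every admissible model structure on $\operatorname{mod}\Lambda$ has zero homotopy category.

Now take
$$\mathcal W=\{M:\operatorname{Ext}^1(S_2,M)=0\}=\operatorname{add}(P\oplus S_2\oplus S_3\oplus S_4).$$
It contains $\mathcal Y$, and it is coresolving because $S_2$ has projective dimension one. Corollary C(2) realizes it, with $\mathcal F=\{F:[\mathcal W,F]=0\}=\mathcal X$. The homotopy category is $\operatorname{add}S_1\simeq\operatorname{mod}k$, which is nonzero.

### 7.3. Aisles

Let $\mathcal C$ be triangulated and $(\mathcal X,\mathcal Y)=(\mathcal C,0)$. A map $U\to A$ with $U\in\mathcal W$ is a special $\mathcal W$-approximation exactly when its cone $F$ satisfies $\operatorname{Hom}(\mathcal W,F)=0$. By Theorem B, the realizable subcategories are exactly the aisles of t-structures. The realization constructed there has the coaisle as its homotopy category. Compare the factorization systems attached to t-structures by Loregian and Virili [LV].

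### 7.4. Conditions (S2) and (T5) are not redundant

On $D^b(\operatorname{mod}k)$, let every map be a cofibration. Let the weak equivalences be the maps inducing isomorphisms on $H^0$, and the fibrations those inducing isomorphisms on all $H^n$ with $n\ne0$. The category is equivalent to that of finite-dimensional graded vector spaces, so the model axioms can be checked degreewise. Condition (S1) holds. But the trivial cofibration $k[-1]\to0$ has the non-trivial cone $k$, so (S2) fails.

For (T5), take $A_4$ and the cotorsion pair of the tilting module $M_{11}\oplus M_{14}\oplus M_{34}\oplus M_{44}$. Here $\mathcal X=\operatorname{add}\{M_{ab}:a\ne2\}$, and $\mathcal Y$ is spanned by $M_{11}$ and the injectives. Let $\mathcal W=\mathcal Y$, and let $\mathcal F$ be spanned by all indecomposables except $M_{23}$.

Conditions (T1) and (T4) hold. So does (T2), since the surjection $M_{23}\to M_{33}$ does not factor through $\mathcal Y$. The almost split sequence
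$$0\to M_{23}\to M_{24}\oplus M_{33}\to M_{34}\to0$$
gives (T3).

However, (T5) fails for the conflation $M_{11}\to M_{13}\to M_{23}$. Indeed, $\operatorname{Hom}(\mathcal W,M_{23})=0$. So in any conflation $V\to M_{23}\oplus Y'\to F'$ with $V\in\mathcal W$, the module $M_{23}$ is a summand of $F'$, and $F'\notin\mathcal F$.
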